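\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}

\title{\bf A short proof of joint asymptotic normality\\ for quantiles on Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Shin and Oh that sample geometric quantiles on a Hadamard manifold are jointly asymptotically normal. Expanding the squared distance shows that the first-order Taylor remainder of the quantile loss at the population quantile is at most an integrable function of the observation times the squared increment. Dominated convergence and the law of large numbers then make the sample loss approximately quadratic, and completing the square gives the theorem. The argument uses neither empirical process theory nor convexity of the loss, and it treats all dimensions $n\geq2$ alike. It also weakens the hypotheses and yields an almost sure linear representation of the sample quantiles.
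\end{abstract}

\section{Introduction}\label{intro}

Covariance matrices, diffusion tensors and embeddings of hierarchical networks are observations that take values in curved spaces. Their usual models, the positive definite matrices with the affine-invariant metric and the hyperbolic spaces, are Hadamard manifolds. Location parameters on such a manifold are defined by minimising an expected loss, and inference about them rests on a central limit theorem for the minimiser of the sample loss.

For a random vector $X$ in $\R^n$ and a vector $u$ of length less than one, \citet{Chaudhuri1996} took the geometric $u$-quantile to be the minimiser of
\[
p\mapsto E[\,|X-p|+u^T(X-p)\,].
\]
\citet{Shin2023} extended this to Hadamard spaces, specifying the direction of $u$ by a point at infinity. Their main result (Theorem 6 there, numbered 4.2 in earlier versions) is that finitely many sample quantiles on a Hadamard manifold are jointly asymptotically normal. The difficulty is that the loss is not differentiable where the parameter $p$ meets the observation $x$, that its Hessian grows like $1/d(p,x)$ nearby, and that it need not be convex.

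Their proof, the only one we know, verifies the hypotheses of a theorem of \citet{Huber1967}. This takes a first-order condition valid at the data points, a measurability analysis for suprema of a discontinuous gradient, uniform integrability of a family of Hessians, and two moment estimates for the oscillation of the gradient, one of which needs a separate argument in dimension two. Other general theorems on minimisers are discussed in Remark \ref{other}.

We replace these steps, and Huber's theorem itself, by one inequality. If $q$ is the population quantile, then for $x\neq q$,
\begin{equation}\label{identity}
d(p,x)-d(q,x)=\frac{\{d(p,x)^2-d(q,x)^2\}-\{d(p,x)-d(q,x)\}^2}{2d(q,x)}.
\end{equation}
The first term in the numerator is smooth, and the second is at most $d(p,q)^2$. Hence, for $x$ in a bounded set, the distance differs from its linearisation at $q$ by $O(d(p,q)^2/d(q,x))$, however close $p$ comes to $x$. The factor $1/d(q,X)$ is integrable, and this allows the classical argument for smooth losses to go through.

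The ingredients have precedents. In linear spaces, remainder bounds of this kind for the norm, and the role of the inverse moment, are well known; see \citet{Mottonen2010} and, for Hilbert spaces, \citet{Romon2022}. These are the closest earlier works in method. Averaging a dominated Taylor remainder goes back to \citet{Cramer1946}, the final comparison with a quadratic is as in \citet{Pollard1985}, and our consistency argument is that of \citet{Wald1949}. What we add is that (\ref{identity}) gives the bound on a curved space with no estimate of the singular Hessian, and that this bound suffices for the whole theorem.

Section \ref{geom} collects the geometric facts that we need. Section \ref{def} defines the quantiles and states the inequality, Section \ref{lst} contains the limit theorems, and Section \ref{conc} mentions extensions. Complete proofs are in the supplement; they use no result of \citet{Shin2023}.

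\section{Hadamard manifolds and the boundary at infinity}\label{geom}

Let $M$ be an $n$-dimensional Hadamard manifold, that is, a complete, simply connected $C^\infty$ Riemannian manifold of non-positive sectional curvature. Write $d$ for its distance, and $\langle\cdot,\cdot\rangle$ and $\lVert\cdot\rVert$ for the Riemannian inner product and norm. We use two textbook results \citep[Chapter 7]{doCarmo1992}. By the Hopf--Rinow theorem, closed bounded subsets of $M$ are compact. By the Cartan--Hadamard theorem, each $\exp_p:T_pM\to M$ is a diffeomorphism, whose inverse $\log_p$ satisfies $\lVert\log_p(x)\rVert=d(p,x)$.

It follows that $(p,v)\mapsto(p,\exp_p(v))$ is a smooth bijection with invertible differential, so $\log_p(x)$ is smooth in $(p,x)$. In particular, $d^2$ is smooth on all of $M\times M$, and $d$ is smooth off the diagonal.

A point $\xi$ of the boundary at infinity $\partial M$ is a class of unit-speed geodesic rays that stay at bounded distance from one another. Exactly one ray of the class starts at any given $p\in M$ \citep[Proposition II.8.2]{Bridson1999}. Its initial velocity is a unit vector, denoted by $\xi_p$.

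Fix any global $C^\infty$ chart and regard $M$ as an open subset of $\R^n$, so that $\langle v,w\rangle=v^Tg_pw$ on $T_pM$ for a smooth positive definite matrix $g_p$. We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, and put $B(q,r)=\{p\in\R^n:|p-q|\leq r\}$. For a function of $x$ and $p$, the symbols $D$ and $D^2$ denote the Euclidean gradient and Hessian in $p$. A subset of $M$ is called bounded if it is bounded for $d$.

\section{Definition and basic properties}\label{def}

Let $X,X_1,X_2,\ldots$ be i.i.d.\ random elements of $M$. For an index $(\beta,\xi)\in[0,1)\times\partial M$, the quantile loss is
\[
\rho(x,p)=d(p,x)+b(x,p),\qquad b(x,p)=\langle\beta\xi_p,\log_p(x)\rangle .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{sandwich}
(1-\beta)d(p,x)\leq\rho(x,p)\leq(1+\beta)d(p,x).
\end{equation}

\begin{definition}[\citealp{Shin2023}]
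The $(\beta,\xi)$-quantiles of $X$ and the sample $(\beta,\xi)$-quantiles are the minimisers over $M$ of, respectively,
\[
G(p)=E[\rho(X,p)]\qquad\text{and}\qquad \hat G_N(p)=\frac1N\sum_{i=1}^N\rho(X_i,p).
\]
\end{definition}

Shin and Oh assume throughout that $G$ is finite for some index and at some point. By (\ref{sandwich}) and the triangle inequality, this is equivalent to the following, which we also assume throughout.

\begin{assumption}
$E[d(p,X)]<\infty$ for every $p\in M$.
\end{assumption}

Their theorem concerns indices that satisfy the smoothness condition
\begin{itemize}
\item[(S)] for every $x\in M$, the function $b(x,\cdot)$ is $C^2$ on $M\setminus\{x\}$.
\end{itemize}
This condition improves itself; see Section \ref{proof_basic} of the supplement.

\begin{proposition}\label{smooth}
If (S) holds, then $b$ is $C^2$ on $M\times M$.
\end{proposition}

Under (S), therefore, $\rho$ is continuous, and $\Psi:=D\rho$ and $D\Psi:=D^2\rho$ are defined and continuous off the diagonal. The values assigned to them on the diagonal will not matter. Since $\hat G_N$ is continuous and, by (\ref{sandwich}), has bounded sublevel sets, sample quantiles exist. We write $\hat q_N$ for an arbitrary measurable choice of one.

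The next result, also proved in Section \ref{proof_basic}, is the only place where the singularity of the loss has to be handled.

\begin{proposition}\label{key}
Assume (S), let $B=B(q,r)\subset M$ with $r>0$, and let $W\subset M$ be a compact set containing $B$. There is a constant $C$ such that, for all $x\neq q$ and $|h|\leq r$, the remainder
\[
R(x,h):=\rho(x,q+h)-\rho(x,q)-h^T\Psi(x,q)
\]
satisfies $|R(x,h)|\leq L(x)|h|^2$, where
\[
L(x)=\begin{cases}
C\{1+1/d(q,x)\}&\text{if }x\in W,\\
\sup_{p\in B}|D\Psi(x,p)|&\text{if }x\notin W.
\end{cases}
\]
\end{proposition}

\section{Asymptotic properties}\label{lst}

\subsection{Strong consistency}

To keep the argument self-contained, we prove the following result of \citet{Shin2023} in Section \ref{proof_slln} of the supplement. Condition (S) serves there only to make $\rho$ continuous.

\begin{theorem}\label{slln}
If (S) holds and $X$ has a unique $(\beta,\xi)$-quantile $q$, then $\hat q_N\to q$ almost surely.
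\end{theorem}

\subsection{Joint asymptotic normality}\label{asymp}

Consider indices $(\beta_1,\xi_1),\ldots,(\beta_K,\xi_K)$, and mark the objects belonging to the $k$th by a subscript $k$. The notation $E[Y;A]$ means the expectation of $Y$ times the indicator of $A$. Here is the main theorem of \citet{Shin2023}. They state (III) for each matrix entry, which is equivalent. The proofs for this section are in Section \ref{proof_clt} of the supplement.

\begin{theorem}\label{clt}
Let $n\geq2$. For each $k=1,\ldots,K$, assume that $(\beta_k,\xi_k)$ satisfies (S) and that
\begin{enumerate}[label=(\Roman*)]
\item $X$ has a unique $(\beta_k,\xi_k)$-quantile $q_k$, $E[\Psi_k(X,q_k)]=0$, and $X$ has a bounded density on some neighbourhood of $q_k$;
\item $E[|\Psi_k(X,q_k)|^2]<\infty$;
\item for some $r>0$ and some bounded neighbourhood $U\subset M$ of $q_k$ containing $B(q_k,r)$,
\[
E\Big[\sup_{p\in B(q_k,r)}|D\Psi_k(X,p)|^2;\,X\notin\bar U\Big]<\infty.
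\]
\end{enumerate}
Then each $D\Psi_k(X,q_k)$ is integrable. If, moreover,
\begin{enumerate}[label=(\Roman*),start=4]
\item each $\Lambda_k:=E[D\Psi_k(X,q_k)]$ is nonsingular,
\end{enumerate}
then
\[
\sqrt N\,(\hat q_{k,N}-q_k)_{k=1}^K\rightsquigarrow N(0,\Lambda^{-1}\Sigma\Lambda^{-1}),
\]
where $\Lambda=\mathrm{diag}(\Lambda_1,\ldots,\Lambda_K)$ and $\Sigma$ is the covariance matrix of the stacked vector $(\Psi_k(X,q_k))_{k=1}^K$.
\end{theorem}

We obtain this from an almost sure statement about a single quantile. It needs no density, and only first moments.

\begin{theorem}\label{linear}
Assume that (S) holds, that $X$ has a unique $(\beta,\xi)$-quantile $q$, and that
\begin{enumerate}[label=(\Alph*)]
\item $E[1/d(q,X)]<\infty$, with $1/0=\infty$;
\item $E[\sup_{p\in B}|D\Psi(X,p)|;\,X\notin W]<\infty$ for some $B=B(q,r)$, $r>0$, and some compact $W$ with $B\subset W\subset M$.
\end{enumerate}
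Then the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\Psi(X,q)$ and $D\Psi(X,q)$ are integrable, $E[\Psi(X,q)]=0$, and $\Lambda:=E[D\Psi(X,q)]$ is positive semidefinite.
\item If $\Lambda$ is nonsingular, then almost surely
\[
\hat q_N-q=u_N+o(|u_N|),\qquad\text{where }\ u_N:=-\Lambda^{-1}\frac1N\sum_{i=1}^N\Psi(X_i,q).
\]
\end{enumerate}
\end{theorem}

As the proof will show, Theorem \ref{clt} remains true if the density condition is relaxed to (A), condition (III) is relaxed to (B), and the hypothesis $E[\Psi_k(X,q_k)]=0$ is dropped. We also recover the corollary of \citet{Shin2023} for bounded data.

\begin{corollary}\label{bdd}
If $X$ has bounded support, then Theorem \ref{clt} holds without (II), (III) and the hypothesis $E[\Psi_k(X,q_k)]=0$.
\end{corollary}

Section \ref{remarks} of the supplement discusses the sharpness of (A), a second notion of quantile to which the proof applies, and other possible routes to Theorem \ref{clt}.

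\section{Conclusion}\label{conc}

The singularity of the quantile loss is harmless once the loss is expanded at the population quantile alone. Independence enters Theorems \ref{slln} and \ref{linear} only through the strong law of large numbers, so both hold for stationary ergodic sequences as well. For such data, asymptotic normality reduces to a central limit theorem for the averages $u_N$.

The method does require a pointwise Hessian whose mean describes the curvature of $G$. It therefore says nothing about indices for which (S) fails, or about dimension one, where (A) fails whenever the density is positive and continuous at the quantile. It would also be useful to have a version of Theorem \ref{linear} that is uniform in $(\beta,\xi)$, since this would give limit laws for whole isoquantile contours.

\appendix
\numberwithin{equation}{section}
\section*{Supplement}

\section{Proofs}

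\subsection{Proofs of Propositions \ref{smooth} and \ref{key}}\label{proof_basic}

\begin{proof}[Proof of Proposition \ref{smooth}]
Fix $p_0\in M$ and choose $x_1,\ldots,x_n$ so that the vectors $\log_{p_0}(x_j)$ form a basis. In particular, $x_j\neq p_0$. The matrix $A(p)$ with rows $(g_p\log_p(x_j))^T$ is smooth in $p$ and invertible near $p_0$, and there
\[
\beta\xi_p=A(p)^{-1}\big(b(x_1,p),\ldots,b(x_n,p)\big)^T.
\]
By (S), the right side is $C^2$ near $p_0$. So $p\mapsto\beta\xi_p$ is $C^2$ on $M$, and $b(x,p)=\beta\xi_p^Tg_p\log_p(x)$ is $C^2$ on $M\times M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
If $x\notin W$, then $\rho(x,\cdot)$ is $C^2$ on a neighbourhood of $B$, and the bound is Taylor's theorem.

The Hessians $D^2b$ and $D^2(d^2)$ are continuous, hence bounded on $W\times B$. So, uniformly in $x\in W$ and $|h|\leq r$,
\begin{align}
b(x,q+h)-b(x,q)&=h^TDb(x,q)+O(|h|^2),\label{tb}\\
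d(q+h,x)^2-d(q,x)^2&=h^TD(d^2)(q,x)+O(|h|^2).\label{td}
\end{align}
The gradient in (\ref{td}) vanishes for $x=q$, so $d(q+h,q)^2=O(|h|^2)$.

Now let $x\in W\setminus\{q\}$. Put $\Delta=d(q+h,x)-d(q,x)$, and let $v$ be the Euclidean gradient of $d(\cdot,x)$ at $q$. Then (\ref{td}) reads
\[
2d(q,x)\Delta+\Delta^2=2d(q,x)\,h^Tv+O(|h|^2).
\]
By the triangle inequality, $\Delta^2\leq d(q+h,q)^2=O(|h|^2)$. Therefore
\[
\Delta-h^Tv=O(|h|^2)/d(q,x),
\]
and adding (\ref{tb}) gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{slln}}\label{proof_slln}

\begin{proof}
For nonempty $A\subset M$, let $m_A(x)=\inf_{p\in A}\rho(x,p)\geq0$. This function is upper semi-continuous, hence measurable, and $m_A(X)$ is integrable. Call $A$ \emph{excluded} if $E[m_A(X)]>G(q)$. In that case the strong law shows that, almost surely, for all large $N$,
\[
\inf_{p\in A}\hat G_N(p)\geq\frac1N\sum_{i=1}^Nm_A(X_i)>\hat G_N(q),
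\]
so that $\hat q_N\notin A$.

Each $p\neq q$ is the centre of an excluded open ball $A$. Indeed, as the radius decreases to zero, $m_A(x)$ increases to $\rho(x,p)$, and so $E[m_A(X)]$ increases to $G(p)>G(q)$. The set $A=\{p:d(p,q)>t\}$ is also excluded for large $t$, since (\ref{sandwich}) gives $E[m_A(X)]\geq(1-\beta)(t-E[d(q,X)])$. For any $\epsilon>0$, the set $\{p:\epsilon\leq d(p,q)\leq t\}$ is compact. Thus finitely many excluded sets cover $\{p:d(p,q)\geq\epsilon\}$, and almost surely $d(\hat q_N,q)<\epsilon$ for all large $N$. Let $\epsilon$ run through $1,1/2,1/3,\ldots$.
\end{proof}

\subsection{Proofs for the results in Section \ref{asymp}}\label{proof_clt}

\begin{proof}[Proof of Theorem \ref{linear}]
By (A), $X\neq q$ almost surely, so we consider only $x\neq q$. Write $\psi(x)=\Psi(x,q)$ and $H(x)=D\Psi(x,q)$, and take $R$ and $L$ from Proposition \ref{key}. For $j=1,2,\ldots$, set
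\[
w_j(x)=\sup_{0<|h|\leq r/j}\frac{|R(x,h)-\frac12h^TH(x)h|}{|h|^2}.
\]
The suprema defining $L$ and $w_j$ are suprema of continuous functions of $x$, so they are measurable. Conditions (A) and (B) give $E[L(X)]<\infty$.

(a) For each $x\neq q$, the function $\rho(x,\cdot)$ is $C^2$ near $q$, so $w_j(x)\to0$ by Taylor's theorem. For a unit vector $e$, this and Proposition \ref{key} give
\[
\tfrac12|e^TH(x)e|=\lim_{t\to0}|R(x,te)|/t^2\leq L(x).
\]
Since $H(x)$ is symmetric, $|H(x)|\leq2L(x)$, and hence also $w_j(x)\leq2L(x)$. Thus $H(X)$ is integrable, and by dominated convergence
\begin{equation}\label{dct}
E[w_j(X)]\to0\qquad\text{as }j\to\infty.
\end{equation}
The vector $\psi(X)$ is integrable too, because $h^T\psi(X)=\rho(X,q+h)-\rho(X,q)-R(X,h)$ is integrable whenever $|h|\leq r$.

By the definition of $w_j$,
\begin{equation}\label{expansion}
\big|\rho(x,q+h)-\rho(x,q)-h^T\psi(x)-\tfrac12h^TH(x)h\big|\leq w_j(x)|h|^2\qquad\text{for }|h|\leq r/j.
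\end{equation}
Taking expectations and using (\ref{dct}), we get $G(q+h)-G(q)=h^TE[\psi(X)]+\frac12h^T\Lambda h+o(|h|^2)$. As $q$ minimises $G$, it follows that $E[\psi(X)]=0$ and that $\Lambda$ is positive semidefinite.

(b) The smallest eigenvalue $c$ of $\Lambda$ is now positive. Work on the event of probability one on which no $X_i$ equals $q$, $\hat q_N\to q$, and the sample means of $\psi$, $H$ and every $w_j$ converge to their expectations. On this event, both $h_N:=\hat q_N-q$ and $u_N$ tend to zero.

Given $\eta\in(0,1)$, use (\ref{dct}) to choose $j$ with $E[w_j(X)]<c\eta^2/2$. Average (\ref{expansion}) over the sample. The sample mean of $\psi$ is $-\Lambda u_N$ and that of $H$ tends to $\Lambda$, so for all large $N$,
\[
\big|\hat G_N(q+h)-\hat G_N(q)+h^T\Lambda u_N-\tfrac12h^T\Lambda h\big|\leq\tfrac12c\eta^2|h|^2\qquad\text{for all }|h|\leq r/j.
\]
For large $N$ we may take $h=h_N$ and $h=u_N$ here. Subtracting the two expansions, and recalling that $q+h_N$ minimises $\hat G_N$, we obtain
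\[
0\geq\hat G_N(q+h_N)-\hat G_N(q+u_N)\geq\tfrac12(h_N-u_N)^T\Lambda(h_N-u_N)-\tfrac12c\eta^2(|h_N|^2+|u_N|^2).
\]
Hence $|h_N-u_N|\leq\eta(|h_N|+|u_N|)\leq\eta|h_N-u_N|+2\eta|u_N|$. That is, for all large $N$,
\[
|h_N-u_N|\leq\frac{2\eta}{1-\eta}|u_N|.
\]
Since $\eta$ was arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Fix $k$. Because $\log_{q_k}$ is a diffeomorphism, (I) implies that $\log_{q_k}(X)$ has a bounded density near the origin. Its norm is $d(q_k,X)$, and $v\mapsto1/\lVert v\rVert$ is locally integrable in dimension $n\geq2$, so (A) holds. Condition (III) implies (B) with the compact set $W=\bar U$. Theorem \ref{linear}(a) now shows that $D\Psi_k(X,q_k)$ is integrable and that $\Psi_k(X,q_k)$ has mean zero.

Assume (IV). By (II), the multivariate central limit theorem and the symmetry of $\Lambda$,
\[
\sqrt N\,(u_{k,N})_{k=1}^K\rightsquigarrow N(0,\Lambda^{-1}\Sigma\Lambda^{-1}).
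\]
By Theorem \ref{linear}(b), for each $k$,
\[
\frac{\sqrt N\,|\hat q_{k,N}-q_k-u_{k,N}|}{1+\sqrt N\,|u_{k,N}|}\to0\qquad\text{almost surely}.
\]
The denominator is bounded in probability, so the numerator tends to zero in probability. Slutsky's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bdd}]
Condition (III) holds for any bounded $U$ that contains the support of $X$ and a ball $B(q_k,r)\subset M$. For $x\neq q_k$,
\[
\Psi_k(x,q_k)=-g_{q_k}\frac{\log_{q_k}(x)}{\lVert\log_{q_k}(x)\rVert}+Db_k(x,q_k),
\]
which is bounded for $x$ in a bounded set; this gives (II). The preceding proof derived the identity $E[\Psi_k(X,q_k)]=0$ from the other hypotheses.
\end{proof}

\subsection{Remarks on Theorems \ref{clt} and \ref{linear}}\label{remarks}

\begin{remark}
If $n\geq2$, (S) holds and $P(X=q)=0$, then (A) is necessary for $D\Psi(X,q)$ to be integrable. To see this, note that $D^2(d^2/2)(q,x)$ tends to $g_q$ as $x\to q$, so its eigenvalues exceed some $a>0$ for $x$ near $q$. For $x\neq q$ this matrix equals $d(q,x)D^2d(q,x)+vv^T$, where $v=Dd(q,x)$. Evaluating it on a unit vector orthogonal to $v$ gives $|D^2d(q,x)|\geq a/d(q,x)$. Since $D^2b$ is locally bounded, the assertion follows.
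\end{remark}

\begin{remark}
The proofs of Proposition \ref{key} and Theorems \ref{slln} and \ref{linear} use only two properties of $b$: that $|b|\leq\beta d$, and that $b$, $Db$ and $D^2b$ are continuous on $M\times M$. The data-based quantiles of \citet{Shin2025} correspond to $b(x,p)=-\langle\beta\xi_x,\log_x(p)\rangle$. This has both properties on every Hadamard manifold, because $x\mapsto\xi_x$ is continuous \citep[Proposition 3.1]{Heintze1977}. Condition (II) is automatic for that loss, since $\log_x$ is $1$-Lipschitz under non-positive curvature. Unique data-based quantiles are therefore jointly asymptotically normal under (A), (B) and (IV), for every $n\geq2$. This includes both normality theorems of \citet{Shin2025}. One of those assumes a second moment in (B) and an extra condition when $n=2$; the other assumes $n\geq3$ and a moment of order greater than one.
\end{remark}

\begin{remark}\label{other}
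Theorems for smooth losses, such as that of \citet{Bhattacharya2017}, control the supremum of the Hessian over a neighbourhood of $q$. For our loss that supremum is infinite whenever $x$ lies in the neighbourhood. The theorem of \citet{Brunel2023} permits non-smooth losses but requires geodesic convexity, which can fail here \citep{Shin2023}.

Another route is Theorem 5.23 of \citet{vanderVaart1998}, which \citet{Qiu2026} use for Huber means on compact manifolds; the theorem of \citet{Eltzner2019} is of the same type. This route is available here, since (II) and (III) give the loss a square-integrable local Lipschitz constant. However, it takes consistency and a second-order expansion of $G$ as hypotheses, and establishing these is the content of Theorem \ref{slln} and Theorem \ref{linear}(a). For the remaining step it relies on maximal inequalities for empirical processes, whereas the proof of Theorem \ref{linear}(b) only averages (\ref{expansion}) over the sample.
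\end{remark}

\end{document}
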